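\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\An}{\mathbb A}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[A short proof of continuous biorthogonality]
{A short proof of the continuous biorthogonality\\
of the elliptic hypergeometric function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spiridonov's continuous biorthogonality relation for the elliptic
hypergeometric function is deduced from the addition formula for theta
functions by moving one contour across one pole. The elliptic beta
integral, the Bailey chain and the $E_7$-symmetry are not needed for this.
The same computation gives the connection formula and the reproducing
property which accompany the relation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

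Orthogonality of functions of hypergeometric type is usually proved in two
steps. A differential or difference equation shows that the scalar product
vanishes off the diagonal, and a beta integral supplies the norm. In the
elliptic theory the second role is played by the elliptic beta integral
\cite{beta}, and the Gauss function is replaced by an integral
$V(t_1,\ldots,t_8)$ \cite{theta}. In \cite{S}, Spiridonov found a
biorthogonality relation for $V$ with continuous spectral variables,
together with a connection formula for two bases and a reproducing property
of the connection kernel. These are integral counterparts of relations for
the elliptic $6j$-symbols \cite{ros}. Our aim is to show that in this case
the second step can be dropped.

In \cite{S} the connection formula comes from a Bailey chain recursion for
a ten-parameter integral, with the beta integral used twice. The other
relations are read off from the action of the kernels on the basis vectors,
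which presupposes that these vectors are complete. The shortest complete
route known to us goes through the inversion formula of Spiridonov and
Warnaar \cite[Theorem 4.1]{SW}. Its proof uses the beta integral, three
contour deformations and an interchange of integrations, after which the
unwanted residue terms cancel. Spiridonov and Vartanov \cite{SV} obtain the
delta function form of that formula as a limit of the beta integral.

In Sect.~2 we write the integral operator of \cite{bailey} as a divided
difference. This is a variant of the Poisson formula for Chebyshev
polynomials, and it gives both the analytic continuation and the boundary
values of the operator.

Sect.~3 contains the main step, a direct proof of the inversion formula.
Splitting an integrand by the addition formula and shifting the contour are
known devices \cite{rai:trans,rai:lim,short}, and an argument of this kind
gives the vanishing off the diagonal in \cite[Sect.~3]{S}. What appears to
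be new is that we first divide the test function by a theta function. The
shift then meets exactly one pole, and the residue there is the diagonal
term together with its normalization.

In Sect.~4 we deduce the relations of \cite{S}, using the representation of
$V$ as an overlap of two bases from \cite[Sect.~3]{S} and operator notation
in the spirit of \cite{DS}. Parameter domains and test functions for these
relations are not specified in \cite{S}; a precise statement is given at the
end of that section. To describe the contours for general parameters we
quote the location of the poles of $V$ from \cite{rai:trans}. No other
result on elliptic hypergeometric integrals is assumed. Sect.~5 is a
complement, not needed for the biorthogonality, in which we check that the
two expressions for the connection kernel in \cite{S} agree.

We now fix the notation. Let $0<|p|,|q|<1$,
$(z;p)_\infty=\prod_{j\ge0}(1-zp^j)$, and
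$$
\theta(z)=\theta(z;p)=(z;p)_\infty(p/z;p)_\infty,\qquad
\Gamma(z)=\prod_{j,k\ge0}\frac{1-z^{-1}p^{j+1}q^{k+1}}{1-zp^jq^k}.
$$
Several arguments, or signs $\pm$, in $\theta$ or $\Gamma$ denote a product
over all choices. Put $\eta=(p;p)_\infty(q;q)_\infty$ and
$\kappa=\eta/(4\pi i)$. From the products one has
$$
\theta(pz)=\theta(1/z)=-\theta(z)/z,\qquad \Gamma(z,pq/z)=1,
$$
$$
\Gamma(qz)=\theta(z)\Gamma(z),\qquad \Gamma(pz)=\theta(z;q)\Gamma(z).
$$
The function $\Gamma_0(z)=(1-z)\Gamma(z)$ is holomorphic for
$0<|z|<1/\max(|p|,|q|)$, has no zeros with $|z|>|pq|$, and satisfies
$\Gamma_0(1)=1/\eta$. It follows that
\begin{equation}\label{el}
\frac1{\Gamma(z^{\pm2})}=\theta(z^2)\theta(z^{-2};q),\qquad
\theta(z;q)\Gamma(z,q/z)=1,\qquad
\Gamma(q)=\frac{(p;p)_\infty^2}{\eta}.
\end{equation}
The Weierstrass addition formula reads
$$
\theta(ux^\pm,vz^\pm)-\theta(uz^\pm,vx^\pm)=\frac vx\,\theta(xz^\pm,uv^\pm).
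$$
Taking $u=tw$, $v=w/t$ and dividing by $w\theta(w^2)$, we bring it to the form
\begin{equation}\label{add}
\frac{\theta(t^2)}{tx}\,\theta(xz^\pm)=
\frac{\theta(twx^\pm)}{w\theta(w^2)}\,\theta(t^{-1}wz^\pm)+(w\to w^{-1}).
\end{equation}

Let $\T$ be the positively oriented unit circle. We set
$$
d\nu(z)=\frac{\kappa}{\Gamma(z^{\pm2})}\frac{dz}{z},\qquad
V(t_1,\ldots,t_8)=\int_\T\prod_{j=1}^8\Gamma(t_jz^\pm)\,d\nu(z),
$$
where $t_1\cdots t_8=p^2q^2$ and $|t_j|<1$. For other $t_j$ with this
product, $V$ is defined by analytic continuation. In the arguments of $V$,
the symbol $tx^\pm$ stands for the pair $tx,t/x$. All test functions are
symmetric, $f(z)=f(1/z)$. The letter $r$ denotes a positive number with
$$
\max(|p|,|q|)\le r^2<1,
$$
and $\An_r$ is the annulus $r<|z|<1/r$.

\section{An integral operator and its analytic continuation}

For $f\in C^\infty(\T)$ and $0<|u|,|v|<1$, consider the integral
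$$
J(u,v;f)=J(v,u;f)=\int_\T\Gamma(uz^\pm,vz^\pm)f(z)\,d\nu(z).
$$
Define $F(z)$, which depends also on $u$ and $v$, as the series in positive
powers of $z$ such that on $\T$
\begin{equation}\label{F}
F(z)-F(1/z)=(z-z^{-1})\,
\frac{\Gamma_0(uz^\pm,vz^\pm)}{\Gamma_0(z^{\pm2})}\,f(z).
\end{equation}
The two terms on the left contribute equally to $J$, so that Cauchy's
formula gives
\begin{equation}\label{dd}
J(u,v;f)=2\kappa\int_\T\frac{(1-z^2)F(z)\,dz}{(1-uz)(1-vz)(z-u)(z-v)}
=\frac{\eta}{1-uv}\,\frac{F(u)-F(v)}{u-v}.
\end{equation}

Suppose that $f$ is meromorphic in $\An_r$ and has no poles on $\T$. The
ratio of $\Gamma_0$-functions in \eqref{F} is holomorphic for $z\in\An_r$ and
$0<|u|,|v|<1/r$. Hence \eqref{F} continues $F$ to the disc $|z|<1/r$, with
singularities only at the poles of $f$ outside $\T$. By \eqref{dd},
{\em the function $(1-uv)J(u,v;f)$ is holomorphic for $0<|u|,|v|<1/r$, as
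long as $u$ and $v$ avoid the poles of $f$ outside $\T$.} It is linear in
$f$, and it inherits holomorphic dependence of $f$ on parameters which do
not move these poles. From now on $J$ denotes this continuation. The identity
\begin{equation}\label{shift}
J\bigl(u,v;\theta(uz^\pm)f(z)\bigr)=J(qu,v;f),
\end{equation}
evident for $|u|,|v|<1$, remains valid for it. If $|v|<1<|u|$ and $uv\ne1$,
we can substitute \eqref{F} at $z=u$ into \eqref{dd} and find
\begin{equation}\label{pole}
J(u,v;f)=\frac{\Gamma(vu^\pm)}{\Gamma(u^{-2})}\,f(u)
+\frac{\eta}{1-uv}\,\frac{F(1/u)-F(v)}{u-v}.
\end{equation}
The last term is regular at the poles of $f$.

For $t\in\An_r$ we define the operator
$$
M(t)f(x)=\frac{J(tx,t/x;f)}{\Gamma(t^2)}
=\frac{\eta}{\Gamma_0(t^2)}\,\frac{F(tx)-F(t/x)}{tx-t/x}.
$$
If $f$ is holomorphic in $\An_r$, this function is holomorphic in $(t,x)$ for
$|tx^{\pm1}|<1/r$, in particular near $\T\times\T$. By \eqref{F}, $M(1)=1$.

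If $f$ is only smooth, the Fourier coefficients of \eqref{F} decay faster
than any power. Thus $F$ is smooth in the closed unit disc, and each of its
derivatives in $z,u,v$ is bounded by some $C^k$-norm of $f$, locally
uniformly in $u,v$. The divided difference equals
$\int_0^1F'(v+\tau(u-v))\,d\tau$. Therefore {\em the map
$(t,f)\mapsto M(t)f\in C^\infty(\T)$ extends continuously to $r<|t|\le1$,
$f\in C^\infty(\T)$.}

\section{Inversion of the integral operator}

Let $f$ be holomorphic in $\An_r$ and let $r<|t|<|x|<1$. We compute
$$
L=\int_\T\Gamma(tx^\pm w^\pm)\,J\Bigl(\frac wt,\frac1{tw};f\Bigr)\,d\nu(w).
$$
Put
$$
h(z)=\frac{f(z)}{\theta(xz^\pm)}.
$$
Since $|p/x|<r$, the only possible poles of $h$ in $\An_r$ are the simple
poles $z=x^{\pm1}$. For $w\in\T$, $w\neq\pm1$, multiply \eqref{add} by $h(z)$
and apply $J(w/t,1/(tw);\,\cdot\,)$ in the variable $z$. By \eqref{shift} and
\eqref{el}, the result can be written as
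\begin{equation}\label{split}
\frac{\theta(t^2)}{tx}\,\frac{\Gamma(tx^\pm w^\pm)}{\Gamma(w^{\pm2})}\,
J\Bigl(\frac wt,\frac1{tw};f\Bigr)=G(w)+G(1/w),
\end{equation}
where
$$
G(w)=\frac{\theta(w^{-2};q)}{w}\;\Gamma(qtwx^\pm,tw^{-1}x^\pm)\;
J\Bigl(\frac1{tw},\frac{qw}t;h\Bigr).
$$

The reflection $w\to1/(qw)$ changes the sign of the first factor of $G$ and
preserves the other two. It also preserves the circle $|w|=|q|^{-1/2}$ and
the arc length on it. Hence the integral of $G(w)\,dw/w$ over this circle
is zero.

In the annulus $1\le|w|\le|q|^{-1/2}$ we have
$$
|qtwx^{\pm1}|<1,\qquad |tw^{-1}x^{\pm1}|<1,\qquad |qw/t|<1,\qquad
|1/(tw)|<1/r,
$$
and the product of the two arguments of $J$ is $q/t^2\neq1$. So the only
possible pole of $G$ in this annulus is the interior point $w=x/t$, at which
$1/(tw)=1/x$. Integration of \eqref{split} over $\T$ now gives
\begin{equation}\label{L}
\frac{\theta(t^2)}{tx}\,L=2\kappa\int_\T G(w)\frac{dw}w
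=-\eta\Res_{w=x/t}\frac{G(w)}w.
\end{equation}

By \eqref{pole}, the factor $J$ in $G$ equals, up to a regular term,
$$
\frac{\Gamma(q/t^2,qw^2)}{\Gamma(t^2w^2)}\,
\frac{f(tw)}{\theta(xtw)\,\theta(x/(tw))}.
$$
Since $\theta(z)\sim(1-z)(p;p)_\infty^2$ as $z\to1$, the residue in \eqref{L} is
$$
\frac tx\,\Gamma(t^2,q/t^2)f(x)\cdot
\frac{\Gamma(q)}{(p;p)_\infty^2}\cdot
\frac{\Gamma(qx^2)}{\theta(x^2)\Gamma(x^2)}\cdot
\Bigl[\theta\Bigl(\frac{t^2}{x^2};q\Bigr)
\Gamma\Bigl(\frac{t^2}{x^2},\frac{qx^2}{t^2}\Bigr)\Bigr].
$$
The last three factors are equal to $1/\eta$, $1$ and $1$. Also
$\Gamma(q/t^2)=-t^{-2}\theta(t^2)\Gamma(t^{-2})$, and $\theta(t^2)\ne0$
because $|p|<|t|^2<1$. Thus \eqref{L} becomes
\begin{equation}\label{inv}
\int_\T\Gamma(tx^\pm w^\pm)\,J\Bigl(\frac wt,\frac1{tw};f\Bigr)\,d\nu(w)
=\Gamma(t^{\pm2})f(x).
\end{equation}
By analyticity in $x$, this holds for $|t|<|x|<1/|t|$. It is the inversion
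formula of \cite{SW}, and in operator form it reads
\begin{equation}\label{MM}
M(t)M(1/t)f=f.
\end{equation}
By Sect.~2, the left-hand side of \eqref{MM} is holomorphic in $(t,x)$ near
$\T\times\T$, so the equality holds for all $t$ close to $\T$, on either
side. For $|t|=1$ it holds for all smooth $f$, because Laurent polynomials
are dense in $C^\infty(\T)$.

\section{Continuous biorthogonality of the $V$-function}

Fix $\rho\in\C^*$. A {\em label} is a triple $A=(a,b,\alpha)$ with
$ab\alpha^2=\rho$. Further labels are written as $B=(c,d,\beta)$ and
$C=(a',b',\gamma)$. Put $W_A(z)=\Gamma(az^\pm,bz^\pm)$. We call $A$
{\em admissible} if $|pq|<|a|,|b|<1$; then $W_A$ and $1/W_A$ are holomorphic
near $\T$. For the moment all labels are admissible. The basis vectors of
\cite{S} and their duals are
$$
\phi_A(x,z)=W_A(z)\,\Gamma(\alpha x^\pm z^\pm),\qquad
\tilde\phi_A(x,z)=\frac{\Gamma(\alpha^{-1}x^\pm z^\pm)}{W_A(z)},
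$$
and the kernels of interest are
$$
V_{AB}(x,w)=V\Bigl(a,b,\alpha x^\pm,\frac{pq}c,\frac{pq}d,\beta^{-1}w^\pm\Bigr),
\qquad R_{AB}(x,w)=\frac{V_{AB}(x,w)}{\Gamma(\beta^{\pm2})}.
$$
For $|\alpha|<1<|\beta|$ and $x,w$ near $\T$, the definition of $V$ says that
\begin{equation}\label{overlap}
V_{AB}(x,w)=\int_\T\phi_A(x,z)\tilde\phi_B(w,z)\,d\nu(z)
=J\Bigl(\frac w\beta,\frac1{\beta w};\frac{\phi_A(x,\cdot)}{W_B}\Bigr).
\end{equation}

By Sect.~2, the last expression continues $V_{AB}$ to the domain
$$
|a|,\ |b|,\ |pq/c|,\ |pq/d|,\ |\alpha|<r<|\beta|<1,
$$
which is nonempty for $r$ close to $1$. In this domain we apply \eqref{inv}
with $t=\beta$ to the function $\phi_A(x,\cdot)/W_B$ at a point $\xi$ near
$\T$. The result is the connection formula
\begin{equation}\label{conn}
\int R_{AB}(x,w)\,\phi_B(w,\xi)\,d\nu(w)=\phi_A(x,\xi),
\end{equation}
with the contour $\T$. Multiply it by $\tilde\phi_C(y,\xi)$, where
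$|\gamma|>1$ and $y$ is near $\T$, and integrate against $d\nu(\xi)$. The
integrand is continuous on $\T\times\T$, and we obtain the reproducing property
\begin{equation}\label{repr}
\int R_{AB}(x,w)\,R_{BC}(w,y)\,d\nu(w)=R_{AC}(x,y).
\end{equation}

Next put $\cR_{AB}f(x)=\int R_{AB}(x,w)f(w)\,d\nu(w)$. Let $\alpha,\beta$ be
close to $\T$. If $|\alpha|<1<|\beta|$, the contour is $\T$, and
\eqref{overlap} gives
\begin{equation}\label{fact}
\cR_{AB}=\frac{\Gamma(\alpha^2)}{\Gamma(\beta^2)}\,
M(\alpha)\,\frac{W_A}{W_B}\,M(1/\beta).
\end{equation}
For $f$ holomorphic near $\T$, this formula continues $\cR_{AB}f$ to all
$\alpha,\beta$ close to $\T$ with $\alpha^2,\beta^2\ne1$. Now \eqref{MM} shows
at once that
\begin{equation}\label{bio}
\lim_{B\to A}\cR_{AB}f=f,\qquad \cR_{AB}\cR_{BA}f=f.
\end{equation}
The second equality is the biorthogonality relation. It remains to write it
in real variables and to remove the restrictions on the parameters.

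For $x,w\in\T$, the arguments of both $V_{AB}$ and $V_{BA}$ lie in the closed
unit disc only if $|\alpha|=|\beta|=1$. In this case the kernels are boundary
values. Namely, for $\lambda$ slightly less than $1$ let $V_{AB}^\lambda$ be
the kernel with the labels $(a/\lambda,b/\lambda,\lambda\alpha)$ and
$(\lambda c,\lambda d,\beta/\lambda)$, and define $V_{BA}^\lambda$ and
$V_{AA}^\lambda$ in the same way. These kernels are given by the original
integral over $\T$. By \eqref{fact} and the continuity proved in Sect.~2, we
may let $\lambda\uparrow1$ in the corresponding operators on $C^\infty(\T)$
and in their products. Hence \eqref{bio} holds for all smooth $f$. On
symmetric functions of $e^{i\vartheta}$, the measure $d\nu$ equals
$2i\kappa\,d\vartheta/\Gamma(e^{\pm2i\vartheta})$, $0<\vartheta<\pi$. So for
each $\varphi\in(0,\pi)$ we have, as distributions in $\varphi'\in(0,\pi)$,
\begin{align}
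\lim_{\lambda\uparrow1}V^\lambda_{AA}(e^{i\varphi},e^{i\varphi'})
&=\frac{\Gamma(\alpha^{\pm2},e^{\pm2i\varphi})}{2i\kappa}\,
\delta(\varphi-\varphi'),\label{Vdelta}\\
\lim_{\lambda\uparrow1}\int_0^\pi
\frac{V^\lambda_{AB}(e^{i\varphi},e^{i\vartheta})
V^\lambda_{BA}(e^{i\vartheta},e^{i\varphi'})}
{\Gamma(e^{\pm2i\vartheta})}\,d\vartheta
&=\frac{\Gamma(\alpha^{\pm2},\beta^{\pm2},e^{\pm2i\varphi})}{(2i\kappa)^2}\,
\delta(\varphi-\varphi').\label{Vort}
\end{align}
With $\alpha=\sqrt{\rho/ab}$, $\beta=\sqrt{\rho/cd}$ and
$\delta(\varphi-\varphi')=\sin\varphi\,\delta(\cos\varphi-\cos\varphi')$,
these are the two formulas for the $V$-function in \cite[Sect.~2]{S}.

For general parameters the contours are deformed in the usual way. By
\cite[Sect.~10]{rai:trans}, the function
$$
V(t_1,\ldots,t_8)\prod_{l<m}\ \prod_{j,k\ge0}(1-t_lt_mp^jq^k)
$$
is holomorphic on the whole variety $t_1\cdots t_8=p^2q^2$. Thus, if two
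arguments of $V$ are $\tau w^\pm$, its poles in $w$ lie among the
{\em inner points} $\tau t_lp^jq^k$, where $t_l$ runs over the other six
arguments, and their reciprocals. The inner points of $\phi_B(w,\xi)$ are
$\beta\xi^{\pm1}p^jq^k$. We integrate over a {\em separating cycle}, which has
winding number $1$ about $0$ and the inner points, and $0$ about their
reciprocals. Such an integral is holomorphic in the parameters unless the
integrand has a pole independent of $w$, or a product of two inner points
equals $1$. These conditions remove a locally finite union of hypersurfaces,
and the remaining {\em generic} parameters form a connected set. We proved
\eqref{conn} and \eqref{repr} on open sets where $\T$ is a separating cycle,
so they hold for all generic parameters.

For $f$ holomorphic in $\C^*$, the same rule defines $\cR_{BA}f(w)$. It also
shows that the singularities of this function lie among the points
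$$
\beta up^jq^k,\quad \alpha^{-2}\beta up^jq^k,\quad
\pm\alpha^{-1}\beta p^{j/2}q^{k/2},\qquad u\in\{c,d,pq/a,pq/b\},\quad j,k\ge0,
$$
which we count as inner, and their reciprocals. This defines the iterated
integral $\cR_{AB}\cR_{BA}f(x)$. For admissible labels with $\alpha,\beta$
close to $\T$, the function $\cR_{BA}f$ agrees with the one given by
\eqref{fact}, since both continue the same integral. In particular, it is
regular at $\pm(\beta/\alpha)^{\pm1}$. If also $|\alpha|<1<|\beta|$ and $x$
is near $\T$, all other inner points of $R_{AB}(x,w)\,\cR_{BA}f(w)$ lie inside
$\T$, so that the outer contour can be taken to be $\T$. Thus the second
equality in \eqref{bio} holds on an open set, and hence for all generic
parameters. As for the first one, the only excluded hypersurface through a
generic point with $A=B$ is $\alpha=\beta$. The principal part of
$\cR_{AB}f$ along it vanishes on an open subset by \eqref{fact}, and therefore
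identically. So this equality continues as well.

We have proved the following statement.

\medskip\noindent
{\bf Theorem.} {\em Let $0<|p|,|q|<1$. For generic labels and variables, with
integrals taken over separating cycles, the connection formula \eqref{conn}
and the reproducing property \eqref{repr} hold, and relations \eqref{bio}
hold for every symmetric $f$ holomorphic in $\C^*$. For admissible labels with
$|\alpha|=|\beta|=1$ and $\alpha^2,\beta^2\neq1$, the boundary values of the
operators satisfy \eqref{bio} for every symmetric $f\in C^\infty(\T)$, and
the $V$-function satisfies \eqref{Vdelta} and \eqref{Vort}.}

\section{Relation to the elliptic beta integral}

Let $s^2=pq/\rho$ and $sA=(sa,sb,s\alpha)$, which is a label with $\rho$
replaced by $s^4\rho$. The vector denoted by $\phi(x;a,b|\xi;s)$ in \cite{S}
is $\phi_{sA}(x,\xi)$. The two expressions given there for
$\Gamma(w^{\pm2})R(a,b,c,d;x,w|s)$ are the two sides of
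\begin{equation}\label{two}
R_{sA,sB}(x,w)=\frac{N_B(w)}{N_A(x)}\,R_{AB}(x,w),\qquad
N_A(x)=\Gamma(ab,\alpha^2,a\alpha x^\pm,b\alpha x^\pm).
\end{equation}
The theorem covers the left-hand side. By the reflection equation for
$\Gamma$, equality \eqref{two} is the known transformation \cite{theta}
\begin{equation}\label{E7}
V(t_1,\ldots,t_8)=\prod_{1\le j<k\le4}\Gamma(t_jt_k,t_{j+4}t_{k+4})\;
V(st_1,\ldots,st_4,t_5/s,\ldots,t_8/s),
\end{equation}
where $s^2t_1t_2t_3t_4=pq$. For completeness we derive it from the reflection
used in Sect.~3. The argument is an adaptation of those in
\cite{short,IN,theta}.

Let $I(t)=\int_\T\prod_{j=1}^6\Gamma(t_jw^\pm)\,d\nu(w)$ and
$Q(t)=I(t)/\prod_{j<k}\Gamma(t_jt_k)$. The function $Q$ is holomorphic on the
connected set $t_1\cdots t_6=pq$, $|t_j|<1$. Take generic $u_j$ with
$|u_j|<1$ and $u_1\cdots u_6=p$. The function
$w^{-1}\theta(w^{-2};q)\prod_j\Gamma(qu_jw,u_j/w)$ is odd under $w\to1/(qw)$
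and has no poles for $1\le|w|\le|q|^{-1/2}$. Therefore
$$
\int_\T\Theta(w)\prod_{j=1}^6\Gamma(u_jw^\pm)\,d\nu(w)=0,\qquad
\Theta(w)=\frac{\prod_{j=1}^6\theta(u_jw)}{w\theta(w^2)}+(w\to w^{-1}).
$$
The ratio $\Theta(w)/\theta(u_1w^\pm)$ is invariant under $w\to pw$ and
$w\to1/w$, so it cannot have simple poles at $w^2\in p^{\mathbb Z}$. By
Liouville's theorem, $\Theta$ is a linear combination of $\theta(u_1w^\pm)$
and $\theta(u_2w^\pm)$. Finding the coefficients at $w=u_1$ and $w=u_2$, we get
$$
\prod_{j=3}^6\theta(u_2u_j)\,I(qu_1,u_2,\ldots,u_6)
=\prod_{j=3}^6\theta(u_1u_j)\,I(u_1,qu_2,\ldots,u_6),
$$
that is, $Q(qu_1,u_2,\ldots)=Q(u_1,qu_2,\ldots)$.

Fix $t_3,\ldots,t_6$ so that $\tau=t_1t_2$ satisfies $|\tau|<|q|$. Then $Q$ is
holomorphic in $t_1$ for $|\tau|<|t_1|<1$, and $Q(qt_1)=Q(t_1)$ for
$|\tau/q|<|t_1|<1$. Its Laurent series in $t_1$ therefore reduces to a
constant. By analyticity and symmetry in the $t_j$, the function $Q$ is
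constant. Let $t_1=t_2\uparrow1$, with $t_3=\cdots=t_6$. Then
$I/\Gamma(t_1t_2)\to\prod_{j\ge3}\Gamma(t_j)^2$, because $M(1)=1$. The
product $\prod_{j<k}\Gamma(t_jt_k)/\Gamma(t_1t_2)$ has the same limit by the
reflection equation. Hence $Q=1$, which is the elliptic beta integral
\cite{beta}.

Now let $|s|,|t_j|,|t_{j+4}/s|<1$ for $j=1,\ldots,4$, and consider
$$
\int_\T\int_\T\Gamma(sz^\pm w^\pm)\prod_{j=1}^4
\Gamma(t_jz^\pm,s^{-1}t_{j+4}w^\pm)\,d\nu(z)\,d\nu(w).
$$
Either integration can be done first by the formula $Q=1$. Comparison of the
two results gives \eqref{E7} in this domain, and analytic continuation gives
it in general.

Finally, the proof of \eqref{Vdelta} and \eqref{Vort} used only that
$W_A^{\pm1}$ is holomorphic near $\T$. One may therefore take
$W_A(z)=\prod_{j=0}^m\Gamma(a_jz^\pm)$ with $\alpha^2a_0\cdots a_m=\rho$ and
$|pq|<|a_j|<1$, and approach $|\alpha|=|\beta|=1$ with $\rho$ fixed. This
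gives the same two relations for the integrals with $2m+6$ parameters whose
product is $(pq)^{m+1}$, an extension anticipated at the end of \cite{S}.

\end{document}
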